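\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{{\sf p}}
\newcommand{\q}{{\sf q}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Short paths on the complete graph\\ via arithmetic and geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first passage percolation on the complete graph with edge weights $Z^{s_n}$, where the distribution function of $Z$ is asymptotically linear at zero. Eckhoff, Goodman, van der Hofstad and Nardi determined the weight $W_n$ and the number of edges $H_n$ of the optimal path between two vertices when $s_n\log n\to\infty$ and $s_n^2\log n\to0$. We give a short, self-contained proof of their theorem, including its explicit bounds on $W_n$. The weight of a path is compared with the geometric and the arithmetic mean of uniform variables along it, and both means are controlled by elementary estimates that do not involve $Z$ or $s_n$. The proof needs no smoothness, and $s_n^2\log n\to0$ can be relaxed to $s_n\log\log n\to0$. It also extends the companion theorem for the weights $\e^{-(E/\rho)^{1/\alpha}}$, with $E$ exponential, from $\alpha>2$ to $\alpha>1$.
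\end{abstract}

\section{Introduction and Results}

When the links of a network carry costs, one wants to know how expensive the cheapest route between two nodes is, and how many links it uses. First passage percolation asks these questions for random costs, and the complete graph is its mean-field version.

Give the edges of the complete graph on $\{1,\dots,n\}$ independent positive weights $X_e$ with a common continuous distribution function $F_n$. Let $\S(k)$ be the set of self-avoiding paths from vertex $1$ to vertex $2$ with $k$ edges. The weight of a path $\p$ is $w(\p)=\sum_{e\in\p}X_e$. Almost surely, exactly one path from $1$ to $2$ minimizes $w$. We write $W_n$ for its weight and $H_n$ for its number of edges, the \emph{hopcount}.

Janson \cite{Jan99} studied this model for uniform and exponential weights. Bhamidi and van der Hofstad \cite{BH12} treated $X_e\overset{d}{=}E^s$, where $E$ is exponential with mean one and $s>0$ is fixed. As $s\downarrow0$ one approaches the graph distance, and this limit was investigated by Eckhoff, Goodman, van der Hofstad and Nardi \cite{EGHN13}, who let $s=s_n$ tend to zero. The purpose of this article is to give a simpler proof of their main theorem.

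Unspecified limits refer to $n\to\infty$. Events hold \emph{with high probability (whp)} if their probabilities tend to one, and $a\sim b$ means $a/b\to1$. Numbered results of \cite{EGHN13} are quoted from its arXiv version.

\subsection{Results}

Let $u_n$ be the smallest solution of $nF_n(u_n)=1$. Let $Z$ be a positive random variable with a continuous distribution function $G$ such that, for some $\lambda>0$,
\begin{equation}\label{eq:G}
G(x)\sim\lambda x\qquad\text{as }x\downarrow0.
\end{equation}
Let $(s_n)$ be a sequence of positive numbers with
\begin{equation}\label{eq:s}
s_n\log n\to\infty\qquad\text{and}\qquad s_n\log\log n\to0.
\end{equation}

\begin{theorem}\label{thm:main}{\bf (Weight and hopcount for $Z^{s_n}$)}
Let $X_e\overset{d}{=}Z^{s_n}$ and assume \eqref{eq:G} and \eqref{eq:s}. Then, whp,
\begin{equation}\label{eq:bounds}
(1-3s_n\log\log n)\,\e\,(s_n\log n)\,u_n\le W_n\le\e\lceil s_n\log n\rceil u_n.
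\end{equation}
Furthermore,
\begin{equation}\label{eq:limits}
\frac{W_n}{u_ns_n\log n}\toP\e\qquad\text{and}\qquad\frac{H_n}{s_n\log n}\toP1.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{EGHN13}. There $G$ is assumed to be $C^2$ near zero with $G'(0+)>0$, which implies \eqref{eq:G}, and the conditions on $s_n$ are $s_n\log n\to\infty$ and $s_n^2\log n\to0$, which imply \eqref{eq:s}. The conclusions are the same, except that the lower bound there is $(1-\eps_n)\e\lfloor s_n\log n\rfloor u_n$ with $\eps_n=\sqrt{s_n\log\log n}$. That bound follows from \eqref{eq:bounds} because $3\eps_n^2\le\eps_n$ for large $n$.

With a few more lines we obtain \cite[Theorem~1.2]{EGHN13} as well, which was proved there for $\alpha>2$.

\begin{theorem}\label{thm:alpha}{\bf (Weight and hopcount for $\e^{-(E/\rho)^{1/\alpha}}$)}
Let $X_e\overset{d}{=}\e^{-(E/\rho)^{1/\alpha}}$ with $\rho>0$ and $\alpha>1$. Then $u_n=\e^{-(\log n/\rho)^{1/\alpha}}$, and \eqref{eq:limits} holds with $s_n=(\log n)^{-1+1/\alpha}/(\alpha\rho^{1/\alpha})$.
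\end{theorem}

\subsection{Discussion}

We first describe the idea, and then compare the proof with earlier work.

Throughout, the weights are constructed as increasing functions of independent \emph{labels} $Y_e$ that are uniform on $(0,n)$. For $\p\in\S(k)$ put
\[
\GM(\p)=\Big(\prod_{e\in\p}Y_e\Big)^{1/k},\qquad\AM(\p)=\frac1k\sum_{e\in\p}Y_e.
\]
For $0<s\le1$, the arithmetic--geometric mean inequality and the concavity of $y\mapsto y^s$ give
\begin{equation}\label{eq:means}
k\,\GM(\p)^s\le\sum_{e\in\p}Y_e^s\le k\,\AM(\p)^s.
\end{equation}
If $Z$ is uniform and $s=s_n$, the middle term is exactly $w(\p)/u_n$. We show that no path in $\S(k)$ has a geometric mean much below $n^{1/k}$, and that for the relevant $k$ some path has an arithmetic mean below $n^{1/k}$. The logarithmic gap between these two statements disappears when raised to the power $s_n$. What remains is to minimize $kn^{s_n/k}$. The minimum is $\e s_n\log n$, attained at $k=s_n\log n$, and this explains both limits in \eqref{eq:limits}.

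{\bf (i) The original proof.} The delicate part of the theorem is the upper bound, which has no error term. In \cite{EGHN13} it is obtained from the second moment of the number of paths with $w(\p)$ below that bound. This takes sharp asymptotics for the convolution powers of $F_n$, proved by an induction with error terms (Lemma~4.4 there), an enumeration of pairs of paths by their excursions (Theorem~2.2), and an analysis of the resulting sum (Theorem~5.1). The lower bound and the hopcount use further convolution estimates and separate first moment computations (Lemma~4.3, Theorems~5.4 and~5.5).

Here the only convolution is the volume of a simplex, and pairs of paths are sorted only by their number of common vertices. The simplex leaves a factor $2$ to spare in the labels, which absorbs the difference between $Z$ and a uniform variable. A single union bound gives the lower bound on $W_n$ and both bounds on $H_n$.

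{\bf (ii) Ideas from earlier work.} We keep from \cite{EGHN13} the use of first and second moments of path counts, the choice of the path length, and the plan of deducing the hopcount from the upper bound on $W_n$. Their heuristic that the edges of the optimal path have nearly equal weights is the reason why \eqref{eq:means} loses so little. Paths of small average weight were studied by Aldous \cite{Ald98} and Ding \cite{Din13}, and our spare factor comes from the critical constant $1/\e<1/2$ of that problem. Second moment arguments for such paths, with finer overlap counts than ours, appear in \cite{ABL10,Din13}. Coupling to uniform variables is standard, and Proposition~\ref{prop:GM} is a Chernoff bound. No result of these papers is used in the proofs.

{\bf (iii) Other regimes.} It is conjectured in \cite[Section~1.2]{EGHN13} that \eqref{eq:limits} persists when $s_n\to0$ and $s_n^2\log n\not\to0$. Our theorems confirm this for $Z^{s_n}$ when $s_n\log\log n\to0$, and for $\e^{-(E/\rho)^{1/\alpha}}$ in the whole range $1<\alpha\le2$. We do not treat slower null sequences, for which \cite{EGHN13} has a lower bound on $W_n$, or bounded $s_n\log n$, for which see \cite{BHH13,EGHN13}. Later work concerns $s_n\to\infty$ \cite{EGHN15}, or fixed weight laws on other graphs \cite{DSS23,DK26}. We know of no other proof of the main theorem of \cite{EGHN13}.

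\subsection{Outline}

Section~\ref{sec:count} contains the path counting, and Section~\ref{sec:moments} the estimates for the two means. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:alpha} in Section~\ref{sec:alpha}.

\section{Path counting}\label{sec:count}

A path in $\S(k)$ is determined by the sequence of its $k-1$ \emph{inner} vertices, that is, those other than $1$ and $2$. So $|\S(k)|=\prod_{i=2}^k(n-i)$ for $1\le k<n$, and hence
\begin{equation}\label{eq:size}
(1-k^2/n)\,n^{k-1}\le|\S(k)|\le n^{k-1}.
\end{equation}

\begin{lemma}\label{lem:count}{\bf (Overlap of two paths)}
Let $2\le k\le n/2$, $\p\in\S(k)$ and $j\ge0$. At most $(k^2/n)^j|\S(k)|$ paths $\q\in\S(k)\setminus\{\p\}$ share exactly $j$ inner vertices with $\p$, and each of them shares at most $j$ edges with $\p$.
\end{lemma}

\begin{proof}
There are at most $k^j$ sets of $j$ inner vertices of $\p$. A uniformly chosen $\q\in\S(k)$ contains a given such set with probability at most $(\frac{k-1}{n-2})^j\le(k/n)^j$. This proves the first claim.

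If $\q\ne\p$, fix an edge $f$ of $\p$ that is not in $\q$. Map each common edge to its endpoint that is nearer to $f$ along $\p$. This is an injection from the common edges to the common inner vertices.
\end{proof}

\section{First and second moment methods for the means}\label{sec:moments}

This section involves only the labels $Y_e$, which are independent and uniform on $(0,n)$.

\begin{proposition}\label{prop:GM}{\bf (Lower bound for geometric means)}
With high probability,
\[
\GM(\p)\ge\frac{n^{1/k}}{(\log n)^2}\qquad\text{for all }k\ge1\text{ and all }\p\in\S(k).
\]
\end{proposition}

\begin{proof}
Let $L=\log n\ge4$ and $a=1-1/L\in[\frac34,1)$. Then $\E[Y_e^{-a}]=n^{-a}/(1-a)=\e L/n$. For $\p\in\S(k)$, Markov's inequality applied to $\prod_{e\in\p}Y_e^{-a}$ gives
\[
\P\Big(\prod_{e\in\p}Y_e<nL^{-2k}\Big)\le\big(nL^{-2k}\big)^a\Big(\frac{\e L}{n}\Big)^k\le n^{1-k}\Big(\frac{\e}{\sqrt L}\Big)^k.
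\]
By \eqref{eq:size}, the claim fails with probability at most $\sum_{k\ge1}(\e/\sqrt L)^k\to0$.
\end{proof}

\begin{proposition}\label{prop:AM}{\bf (Upper bound for an arithmetic mean)}
Let $k=k_n\to\infty$ be integers with $k^2=o(n^{1/k})$. With high probability,
\[
\AM(\p)\le\tfrac12n^{1/k}\qquad\text{for some }\p\in\S(k).
\]
\end{proposition}

\begin{proof}
Put $d=\frac12n^{1/k}$, and take $n$ so large that $2\le k\le d\le\frac12\sqrt n$. Call $\p\in\S(k)$ \emph{light} if its labels sum to at most $kd$, and let $N$ be the number of light paths. As $kd\le n$, the probability that $m$ given labels sum to at most $kd$ is the simplex volume
\[
\pi_m=\frac{(kd/n)^m}{m!}.
\]
By \eqref{eq:size}, Stirling's formula and $\e>2$,
\[
\E[N]=|\S(k)|\,\pi_k\sim\frac{(k/2)^k}{k!}\to\infty.
\]

Suppose that $\p\ne\q$ share $j$ inner vertices and $l$ edges, so that $l\le j$ by Lemma~\ref{lem:count}. If $\q$ is light, then its $k-l$ labels outside $\p$ sum to at most $kd$, and these labels are independent of those on $\p$. Since $\pi_{m-1}/\pi_m=mn/(kd)\le n/d$ for $1\le m\le k$,
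\[
\P(\p\text{ and }\q\text{ are light})\le\pi_k\pi_{k-l}\le\pi_k^2\,(n/d)^j.
\]
Pairs with $j=0$ have no common edge and contribute nothing to the variance of $N$. Pairs with $\p=\q$ contribute at most $\E[N]$ in total. Chebyshev's inequality and Lemma~\ref{lem:count} therefore give
\[
\P(N=0)\le\frac{\operatorname{Var}(N)}{\E[N]^2}\le\frac1{\E[N]}+\sum_{j\ge1}\Big(\frac{k^2}{n}\Big)^j\Big(\frac nd\Big)^j\to0,
\]
because $k^2/d\to0$.
\end{proof}

\section{\texorpdfstring{Proof for the weights $Z^{s_n}$}{Proof for the power weights}}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Write $s=s_n$ and $t=s\log n$. We take $n$ large throughout; in particular $s\le1$.

Let $Q(v)=\min\{x:G(x)\ge v\}$, $0<v<1$, be the quantile function of $Z$. Then $u_n=Q(1/n)^s$, and we may take $X_e=Q(Y_e/n)^s$. By \eqref{eq:G}, $Q(v)\sim v/\lambda$ as $v\downarrow0$. Since $Q$ is positive and increasing, $Q(v)/v$ is bounded away from zero on all of $(0,1)$. Hence there are constants $c,\delta>0$ such that, for large $n$,
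\begin{align}
X_e&\ge u_n(cY_e)^s\qquad\text{for every edge }e,\label{eq:edge-lower}\\
X_e&\le u_n(2Y_e)^s\qquad\text{whenever }Y_e\le\delta n.\label{eq:edge-upper}
\end{align}

\subsection{The weight}

{\bf Upper bound.} Let $k=\lceil t\rceil$. By \eqref{eq:s}, we have $k\to\infty$, $k\le2t$ and $k\le\log n$, and so
\begin{equation}\label{eq:k}
\log\frac{n^{1/k}}{k^2}\ge\frac1{2s}-2\log\log n\to\infty.
\end{equation}
By Proposition~\ref{prop:AM}, whp some $\p\in\S(k)$ has $2\AM(\p)\le n^{1/k}$. Its labels are at most $kn^{1/k}=o(n)$, so \eqref{eq:edge-upper} and \eqref{eq:means} give
\[
W_n\le w(\p)\le u_nk\,\big(2\AM(\p)\big)^s\le u_nk\,\e^{t/k}\le\e\lceil t\rceil u_n.
\]

\noindent{\bf Lower bound.} Apply \eqref{eq:edge-lower}, \eqref{eq:means} and Proposition~\ref{prop:GM} to the optimal path. This shows that, whp,
\begin{equation}\label{eq:key}
W_n\ge u_nH_n\Big(\frac{c\,n^{1/H_n}}{(\log n)^2}\Big)^s\ge(\log n)^{-3s}\,\e tu_n\,h(t/H_n),\qquad\text{where }h(y)=\frac{\e^{y-1}}{y}.
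\end{equation}
Since $h\ge1$ and $(\log n)^{-3s}\ge1-3s\log\log n$, this proves the lower bound in \eqref{eq:bounds}. The first limit in \eqref{eq:limits} follows from \eqref{eq:bounds} and \eqref{eq:s}.

\subsection{The hopcount}\label{sec:hop}

We have $(\log n)^{3s}\to1$ and $W_n/(\e tu_n)\toP1$, so \eqref{eq:key} forces $h(t/H_n)\toP1$. The function $h$ is strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$, with $h(1)=1$. Hence $t/H_n\toP1$, which completes the proof of Theorem~\ref{thm:main}.\qed

\section{\texorpdfstring{Proof for the weights with implicit $s_n$}{Proof for the weights with implicit sn}}\label{sec:alpha}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Let $\psi(x)=(x/\rho)^{1/\alpha}$ and $L=\log n$. Since $L-\log Y_e$ is exponential with mean one, we may take $X_e=\e^{-\psi(L-\log Y_e)}$. Then $u_n=\e^{-\psi(L)}$ and
\[
\log(X_e/u_n)=\psi(L)-\psi(L-\log Y_e).
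\]
The sequence $s=s_n$ in the theorem equals $\psi'(L)$, and it satisfies \eqref{eq:s} because $\alpha>1$. Again let $t=sL$ and $k=\lceil t\rceil$.

As $\psi$ is concave, $\log(X_e/u_n)\ge s\log Y_e$. This is \eqref{eq:edge-lower} with $c=1$, so \eqref{eq:key} holds whp.

By \eqref{eq:k} and Proposition~\ref{prop:AM}, whp there is a path in $\S(k)$ whose labels all satisfy $\log Y_e\le y_n:=\log k+L/k$. Here $sy_n=s\log k+t/k\to1$, and therefore $y_n=o(L)$. By monotonicity and concavity of $\psi$, every edge of this path has
\[
\log(X_e/u_n)\le y_n\psi'(L-y_n)=sy_n(1-y_n/L)^{-1+1/\alpha}\to1.
\]
Thus $W_n\le(1+o(1))\,\e tu_n$ whp. Together with \eqref{eq:key}, this gives $W_n/(\e tu_n)\toP1$, and $t/H_n\toP1$ follows as in Section~\ref{sec:hop}.
\end{proof}

\end{document}
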